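\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Quasi-Einstein Nilpotent Lie Groups]{A Short Proof of the Classification of Quasi-Einstein Nilpotent Lie Groups}
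\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Valiyakath proved that the Heisenberg groups are the only non-Abelian nilpotent Lie groups with a totally left-invariant quasi-Einstein metric, and that the metric is unique up to isometry and scaling. We give a short, self-contained proof. One strict inequality between two Ricci curvatures shows that the derived algebra is a line, and both the group and the metric can then be read off from the equation. There is no induction on the dimension, and no classification of Lie algebras or of metrics is used. We also give short proofs of the accompanying theorems on compact nilmanifolds and unimodular solvable Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

A left-invariant metric on a non-Abelian nilpotent Lie group is never Einstein \cite{Milnor}. More generally, a left-invariant Einstein metric on a unimodular solvable Lie group is flat \cite{Dotti}. To find distinguished metrics on these groups one has to weaken the Einstein equation, and one way of doing so is to couple it to a vector field.

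\begin{defn}
Let $m\neq 0$ be a real number. A Riemannian manifold $(M,g)$ with a vector field $X$ is \emph{$m$-quasi-Einstein}, with constant $\lambda\in\bR$, if
\begin{equation}\label{eq:qe}
\Ric+\frac12\cL_Xg-\frac1m X^*\otimes X^*=\lambda g,
\end{equation}
where $X^*=g(X,\cdot)$. When $M$ is a Lie group and both $g$ and $X$ are left-invariant, we follow \cite{Val} and call $(M,g,X)$ \emph{totally left-invariant quasi-Einstein}.
\end{defn}

For $m=2$, equation \eqref{eq:qe} governs the near-horizon geometry of extremal black holes \cite{KL}. Chen, Liang and Zhu \cite{CLZ} studied it on compact simple Lie groups. Lim \cite{Lim} determined its compact locally homogeneous solutions in dimension three, which include quotients of the Heisenberg group $H_3$. Valiyakath then settled the nilpotent case in all dimensions, and our purpose is to give a simpler proof of her theorem.

Throughout, Lie groups are connected and simply connected; for other connected groups the results apply to the universal cover. We set aside the Abelian groups, which are flat and solve \eqref{eq:qe} with $X=0$.

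\begin{thm}[{\cite[Theorem 1.5]{Val}}]\label{thm:main}
A non-Abelian nilpotent Lie group admits a totally left-invariant quasi-Einstein metric if and only if it is isomorphic to a Heisenberg group $H_{2s+1}$, $s\geq1$. The metric is unique up to isometry and scaling.

More precisely, the totally left-invariant solutions of \eqref{eq:qe} on such groups are exactly the following. There is an orthonormal basis $x_1,y_1,\dots,x_s,y_s,z$ of the Lie algebra whose only non-zero brackets, up to antisymmetry, are
\begin{equation}\label{eq:heis}
[x_i,y_i]=cz,\qquad 1\leq i\leq s,
\end{equation}
for some $c>0$, and
\begin{equation}\label{eq:constants}
m>0,\qquad \lambda=-\frac{c^2}{2},\qquad X=\pm c\sqrt{\frac{m(s+1)}{2}}\;z.
\end{equation}
\end{thm}

The only earlier proof we know of is the one in \cite{Val}; the later papers \cite{AV,CVW} quote the theorem from there. That proof first uses Milnor's theorem on the signs of the Ricci curvature to show that $\lambda<0$ and that the center is a line. It then takes the decomposition given by Kirillov's lemma \cite{Kirillov}, makes it orthogonal, and splits off a pair $x,y$ with $[x,y]$ central. The remaining subalgebra is shown to be quasi-Einstein for a different value of $m$, which permits an induction on the dimension. Existence and uniqueness are obtained separately, from Vukmirovi\'c's classification of left-invariant metrics on Heisenberg groups \cite{Vuk}.

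We keep one idea of that proof, the comparison of $\Ric(x,x)$ with $\Ric(y,y)$ in \cite[Proposition 3.11]{Val}. Our way of producing $x$ from $y$ is also the usual first step towards Kirillov's lemma. What is new is the choice of $y$. Unless the derived algebra is already contained in the central line through $X$, we can take $y$ in the derived algebra modulo that line. The comparison then becomes a strict inequality, which contradicts \eqref{eq:qe} at once. This removes the decomposition and the induction. The sign of $\lambda$, the dimension of the center and the uniqueness of the metric all come out of the last step together.

The whole proof consists of Lemma \ref{lem:killing}, Proposition \ref{prop:key} and the computation that follows it. The only curvature facts it quotes are the formula for the Ricci tensor of a left-invariant metric and the contracted Bianchi identity. The rest of the paper is not needed for Theorem \ref{thm:main}. Corollary \ref{cor:compact} recovers the application to compact nilmanifolds, and Section \ref{sec:solvable} recovers the theorems of \cite{Val} on unimodular solvable groups. We close with an example that answers a question of Araujo and Valiyakath \cite{AV}.

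\section{Preliminaries}

Let $G$ be a unimodular Lie group with Lie algebra $\fg$ and left-invariant metric $g$. For $u\in\fg$, define a skew-symmetric operator $J_u$ and a symmetric operator $S_u$ by
\[
g(J_uv,w)=g(u,[v,w]),\qquad S_u=\tfrac12(\ad_u+\ad_u^t).
\]
Thus $J_u=0$ if and only if $u\perp[\fg,\fg]$. Viewing $u$ as a left-invariant vector field, we have $\frac12\cL_ug=-g(S_u\cdot,\cdot)$ and $\dv u=-\tr\ad_u=0$.

Give operators the inner product $\langle A,B\rangle=\tr(AB^t)$. The standard formula for the Ricci tensor \cite[Corollary 7.38]{Besse} reads
\[
\Ric(u,u)=\tfrac14|J_u|^2-\tfrac12|\ad_u|^2-\tfrac12\tr(\ad_u^2),
\]
or equivalently
\begin{equation}\label{eq:ric}
\Ric(u,v)=\tfrac14\langle J_u,J_v\rangle-\langle S_u,S_v\rangle .
\end{equation}
In particular,
\begin{equation}\label{eq:ricnil}
\Ric(u,u)=\tfrac14|J_u|^2-\tfrac12|\ad_u|^2\qquad\text{if $\ad_u$ is nilpotent.}
\end{equation}

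The next lemma is due to Lim \cite[Corollary 2.6]{Lim}; see also \cite{CLZ}. We include a proof.

\begin{lemma}\label{lem:killing}
If $G$ is unimodular and $(G,g,X)$ is totally left-invariant quasi-Einstein, then $\ad_X$ is skew-symmetric and
\begin{equation}\label{eq:reduced}
\Ric=\lambda g+\frac1mX^*\otimes X^*.
\end{equation}
If $\ad_X$ is also nilpotent, then $X$ is central.
\end{lemma}

\begin{proof}
Let $h=\frac12\cL_Xg$ and let $r$ be the Ricci operator. The scalar curvature is constant, so $\dv\Ric=0$. Since $X$ and $r(X)$ are left-invariant,
\[
\langle\Ric,h\rangle=\dv r(X)=0,\qquad \langle g,h\rangle=\dv X=0,\qquad h(X,X)=-g([X,X],X)=0.
\]
Pairing \eqref{eq:qe} with $h$ therefore gives $|h|^2=0$. Hence $S_X=0$ and \eqref{eq:reduced} holds. Finally, an operator that is both skew-symmetric and nilpotent is zero.
\end{proof}

\section{Classification in the nilpotent case}

The main step is the following statement about the Ricci tensor alone.

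\begin{prop}\label{prop:key}
Let $(\fn,g)$ be a nilpotent metric Lie algebra and let $z$ be a central unit vector. If all unit vectors orthogonal to $z$ have the same Ricci curvature, then $[\fn,\fn]\subseteq\bR z$.
\end{prop}

\begin{proof}
Suppose not. Then the last term of the lower central series that is not contained in $\bR z$ lies in $[\fn,\fn]$. Choose in it a vector $y+tz$ with $y\perp z$ and $|y|=1$. Then $[y,\fn]\subseteq\bR z$. Moreover $g(y,y+tz)=1$, so $y$ is not orthogonal to $[\fn,\fn]$, that is, $J_y\neq0$.

Since $z$ is central, the Jacobi identity gives
\[
[y,[v,w]]=[[y,v],w]+[v,[y,w]]=0\qquad\text{for all } v,w\in\fn.
\]
So $\ad_y\colon\fn\to\bR z$ vanishes on $[\fn,\fn]+\bR z$. This is a proper subspace of $\fn$, because $\fn/\bR z$ is non-zero and nilpotent. Hence there are a unit vector $x\perp[\fn,\fn]+\bR z$ and a number $c$, possibly zero, such that
\[
[y,v]=c\,g(x,v)\,z\qquad\text{for all } v\in\fn .
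\]
Now $J_x=0$ and $|\ad_x|\geq|[x,y]|=|c|=|\ad_y|$, so \eqref{eq:ricnil} gives
\[
\Ric(x,x)=-\tfrac12|\ad_x|^2\;<\;\tfrac14|J_y|^2-\tfrac12|\ad_y|^2=\Ric(y,y).
\]
This is a contradiction, as $x$ and $y$ are unit vectors orthogonal to $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(\Longrightarrow)$ Let $(N,g,X)$ be totally left-invariant quasi-Einstein, with non-Abelian nilpotent Lie algebra $\fn$. By Lemma \ref{lem:killing}, $X$ is central. Choose a central unit vector $z$ with $X\in\bR z$ (any one will do if $X=0$). Then $\Ric=\lambda g$ on $z^\perp$ by \eqref{eq:reduced}, and Proposition \ref{prop:key} gives
\[
[u,v]=g(Ju,v)\,z,\qquad\text{where } J=J_z\neq0.
\]
The skew-symmetric operator $J$ annihilates $z$, so it preserves $z^\perp$. For $u\perp z$ we have $J_u=0$ and $|\ad_u|=|Ju|$, so \eqref{eq:ricnil} becomes
\[
|Ju|^2=-2\lambda|u|^2 .
\]
Therefore $\lambda=-c^2/2$ for some $c>0$, and on $z^\perp$ the operator $J/c$ is both skew-symmetric and orthogonal. It is thus an orthogonal complex structure. A unitary basis $x_1,\dots,x_s$ of $z^\perp$, together with $y_i=Jx_i/c$ and $z$, is an orthonormal basis of $\fn$ with the brackets \eqref{eq:heis}. In particular $N\cong H_{2s+1}$.

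$(\Longleftarrow)$ For an orthonormal basis with the brackets \eqref{eq:heis}, we have $S_z=0$ and $|J_z|^2=2sc^2$, while $J_u=0$ and $|S_u|^2=\frac12c^2|u|^2$ for $u\perp z$. By \eqref{eq:ric},
\[
\Ric=-\frac{c^2}{2}\,g+\frac{(s+1)c^2}{2}\,z^*\otimes z^* .
\]
A field $X\in\bR z$ is Killing, so it solves \eqref{eq:qe} exactly when \eqref{eq:constants} holds.

For uniqueness, note that replacing $g$ by $c^2g$ and dividing the basis by $c$ reduces \eqref{eq:heis} to the case $c=1$. The linear map that matches two such bases is an isometric isomorphism of Lie algebras, and it integrates to an isometry of the groups.
\end{proof}

On a compact quotient one need not assume that $X$ is left-invariant. In \cite{Val} this is deduced from a general theorem on closed quasi-Einstein manifolds of constant scalar curvature. For nilmanifolds it is enough to use the Riccati equation of \cite{Lim}, as is done in dimension three in \cite[Lemma 2.8]{BGKW}, with the frame of \cite[Section 4.2]{Val}.

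\begin{cor}[{\cite[Theorem 1.9]{Val}}]\label{cor:compact}
Let $\Gamma$ be a lattice in a non-Abelian nilpotent Lie group $N$. Then \eqref{eq:qe} has a solution on $\Gamma\backslash N$ whose metric lifts to a left-invariant one if and only if $N$ is a Heisenberg group and $m>0$.
\end{cor}

\begin{proof}
The solutions in Theorem \ref{thm:main} descend to $\Gamma\backslash N$. For the converse it suffices to show that $X$ lifts to a left-invariant field. Let $e$ be any member of an orthonormal basis of $\fn$ adapted to the lower central series, viewed as a vector field on $\Gamma\backslash N$. Then $g(\nabla_ee,u)=g([u,e],e)=0$ for all $u\in\fn$. Evaluating \eqref{eq:qe} on $(e,e)$, we find that $f=g(X,e)$ satisfies
\[
ef=\frac{f^2}{m}+\kappa,\qquad\text{where }\kappa=\lambda-\Ric(e,e)\text{ is constant.}
\]
Hence $(ef)^2=e\bigl(f^3/(3m)+\kappa f\bigr)$, which has integral zero because $\dv e=0$. So $ef=0$ and $f^2=-m\kappa$. By connectedness, $f$ is constant.
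\end{proof}

\section{Structure in the unimodular solvable case}\label{sec:solvable}

In this section $G$ is a unimodular solvable Lie group with a non-flat left-invariant metric $g$. We quote one further curvature result: a non-flat left-invariant metric on a solvable Lie group has negative scalar curvature \cite[Theorem 3.1]{Milnor}. The device of tracing the Ricci tensor over an ideal, used in the next proof, goes back to Dotti \cite{Dotti}.

\begin{thm}[{\cite[Theorem 1.4]{Val}}]\label{thm:center}
If $(G,g,X)$ is totally left-invariant quasi-Einstein, then $\lambda<0$, $X\neq0$, and the center $\fz(\fg)$ equals $\bR X$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:killing}, $S_X=0$, so $\Ric(X,X)\geq0$ by \eqref{eq:ric}. By \eqref{eq:reduced}, the Ricci operator acts as $\lambda$ on $X^\perp$ and as $\nu=\lambda+|X|^2/m$ on $\bR X$. Its trace is negative, so $\lambda<0$.

Let $\fb\subseteq[\fg,\fg]$ be the last non-zero term of the derived series. It is an Abelian ideal. Take orthonormal bases $\{u_i\}$ of $\fb$ and $\{v_j\}$ of $\fb^\perp$. When \eqref{eq:ricnil} is summed over the $u_i$, the terms $g([u_i,v_j],u_k)^2$ cancel, leaving
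\[
\sum_i\Ric(u_i,u_i)=\frac14\sum_{i,j,l}g([v_j,v_l],u_i)^2\geq0.
\]
So $\Ric$ is not negative definite, and $X\neq0$.

We claim that $X\in[\fg,\fg]$. If $\nu=0$, the last inequality forces $\fb=\bR X$. If $\nu\neq0$, then every $a\perp[\fg,\fg]$ satisfies $\nu g(X,a)=\Ric(X,a)=0$, by \eqref{eq:ric} with $S_X=0$ and $J_a=0$. The claim follows in both cases. Hence $\ad_X$ is nilpotent, and $X$ is central by Lemma \ref{lem:killing}. Finally, a central $u\perp X$ has $\lambda|u|^2=\frac14|J_u|^2\geq0$, so $u=0$.
\end{proof}

\subsection{Normal extensions}
Write $\fg=\fa\oplus\fn$, where $\fn$ is the nilradical and $\fa=\fn^\perp$, and let $N$ be the group of $\fn$ with the induced metric. The following splitting of the Ricci tensor is familiar from the theory of solvsolitons \cite{Lauret}.

\begin{lemma}\label{lem:split}
Suppose that $\ad_a$ is normal for every $a\in\fa$. Then $[\fa,\fa]=0$, and for $a\in\fa$ and $u\in\fn$,
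\[
\Ric(a,a)=-|S_a|^2,\qquad\Ric(a,u)=0,\qquad\Ric(u,u)=\Ric^N(u,u).
\]
\end{lemma}

\begin{proof}
Normality means that $|\ad_av|=|\ad_a^tv|$ for all $v$. Since $[\fg,\fg]\subseteq\fn$, the operator $\ad_a^t$ annihilates $\fa$, and so $[\fa,\fa]=0$.

As $J_a=0$, formula \eqref{eq:ric} gives $\Ric(a,a)=-|S_a|^2$ and $\Ric(a,u)=-\tr(S_a\ad_u)$. An invariant subspace of a normal operator is invariant under its transpose. So $S_a$ preserves each term of the chain $\fg\supseteq\fn\supseteq[\fn,\fn]\supseteq[\fn,[\fn,\fn]]\supseteq\cdots$, while $\ad_u$ maps each term into the next. The trace therefore vanishes.

Let $\{a_i\}$ be an orthonormal basis of $\fa$. Passing from $\fn$ to $\fg$ adds $2\sum_i|\ad_{a_i}^tu|^2$ to $|J_u|^2$ and adds $\sum_i|\ad_{a_i}u|^2$ to $|\ad_u|^2$. These contributions cancel in \eqref{eq:ricnil}.
\end{proof}

\begin{thm}[{\cite[Theorem 1.6]{Val}}]\label{thm:structure}
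Suppose that $\ad_a$ is normal for every $a\in\fa$. Then $(G,g,X)$ is totally left-invariant quasi-Einstein with constant $\lambda$ if and only if
\begin{enumerate}[(i)]
\item $X\in\fn$, and $(N,g|_{\fn},X)$ solves \eqref{eq:qe} with the same $m$ and $\lambda$;
\item $[\fa,\fa]=0$;
\item $\fz(\fg)=\fz(\fn)$;
\item $|S_a|^2=-\lambda|a|^2$ for all $a\in\fa$.
\end{enumerate}
In this case $\fn$ is a Heisenberg Lie algebra.
\end{thm}

\begin{proof}
$(\Longrightarrow)$ By Theorem \ref{thm:center}, $\lambda<0$ and $\fz(\fg)=\bR X\subseteq\fn$. Lemma \ref{lem:split} and \eqref{eq:reduced} now give (i), (ii) and (iv). If $\fn$ were Abelian, then (i) would force $\fn=\bR X$, and $\fg$ would be Abelian by (ii), hence flat. So Theorem \ref{thm:main} applies to $N$. It shows that $\fn$ is Heisenberg with center $\bR X$, which gives (iii).

$(\Longleftarrow)$ By (i) and Lemma \ref{lem:killing}, $X\in\fz(\fn)$. By (iii), $X$ is central in $\fg$, hence Killing on $G$. Lemma \ref{lem:split}, (i) and (iv) then give \eqref{eq:reduced} on all of $\fg$.
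\end{proof}

As in \cite{Val}, the classification up to isometry follows by diagonalizing the action of $\fa$ (compare \cite{Will}) and discarding its skew-symmetric part (compare \cite[Proposition 2.5]{Heber}).

\begin{thm}[{\cite[Theorems 1.7 and 4.12]{Val}}]\label{thm:list}
Up to isometry, the solutions in Theorem \ref{thm:structure} are exactly the orthogonal semidirect products $\bR^k\ltimes\fh_{2s+1}$, $0\leq k\leq s$, in which $\fh_{2s+1}$ has an orthonormal basis with the brackets \eqref{eq:heis}, and in this basis
\[
\ad_a|_{\fh_{2s+1}}=\diag\bigl(t_1(a),-t_1(a),\dots,t_s(a),-t_s(a),0\bigr),\qquad |a|^2=\frac4{c^2}\sum_it_i(a)^2,
\]
for all $a\in\bR^k$. Here $(t_1,\dots,t_s)\colon\bR^k\to\bR^s$ is an injective linear map.
\end{thm}

\begin{proof}
Each of these algebras is unimodular, has nilradical $\fh_{2s+1}$, and satisfies (i)--(iv) with the data \eqref{eq:constants}.

Conversely, take a solution, and let $z$, $J$ and $c$ be given by the proof of Theorem \ref{thm:main} for $N$. Each $\ad_a$ is normal and annihilates $z$, so it restricts to an operator $A$ on $\fn\cap z^\perp$. The derivation rule says that $JA+A^tJ=0$. Multiplying on both sides by $J$ gives $AJ+JA^t=0$, so $S_a$ anticommutes with $J$. The $\ad_a$ are commuting normal operators, so the $S_a$ commute. Choose a common unit eigenvector $x_1\in\fn\cap z^\perp$, with $S_ax_1=t_1(a)x_1$. Then $y_1=Jx_1/c$ satisfies $S_ay_1=-t_1(a)y_1$. Repeating this in the orthogonal complement of $x_1,y_1$ brings all the $S_a$ to the stated form. Condition (iv) is then the stated formula for $|a|^2$. It shows that $(t_1,\dots,t_s)$ is injective, so $k=\dim\fa\leq s$.

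Finally, write the points of $G$ as $p\exp a$ with $p\in N$ and $a\in\fa$. In these coordinates the metric is $|da|^2+|e^{-\ad_a}(p^{-1}dp)|^2$. By normality, $|e^{-\ad_a}v|=|e^{-S_a}v|$ for all $v$. So the metric does not change when each $\ad_a$ is replaced by $S_a$.
\end{proof}

\begin{rmk}
Araujo and Valiyakath \cite[Section 1]{AV} ask whether there are unimodular solvable solutions that are not isometric to these normal extensions. Formula \eqref{eq:ric} gives examples in dimension seven. Let $b,t>0$ satisfy $4t^2+b^2=1$, and take an orthonormal basis $a_1,a_2,x_1,y_1,x_2,y_2,z$ with non-zero brackets
\[
[a_i,x_i]=tx_i,\qquad[a_i,y_i]=-ty_i,\qquad[x_i,y_i]=z,\qquad[a_1,a_2]=bz .
\]
This defines a unimodular solvable Lie algebra. As $u$ runs through the basis, the matrices $J_u$ have disjoint supports, and so do the matrices $S_u$. Hence $\Ric$ is diagonal. The pair $(|J_u|^2,|S_u|^2)$ equals $(0,2t^2+b^2/2)$ for $u=a_i$, equals $(2t^2,(t^2+1)/2)$ for $u=x_i,y_i$, and equals $(4+2b^2,0)$ for $u=z$. Thus
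\[
\Ric=-\frac12\,g+\frac{3+b^2}{2}\,z^*\otimes z^*,
\]
and for each $m>0$ a multiple of the Killing field $z$ solves \eqref{eq:qe}.

Both here and in Theorem \ref{thm:list}, the Ricci tensor determines $z$ up to sign. The singular values of $\nabla z=-\frac12J_z$ are therefore isometry invariants. Here the non-zero ones are $1/2$ and $b/2$, which are distinct, whereas in Theorem \ref{thm:list} they all equal $c/2$. So these metrics are not isometric to any metric in that list.
\end{rmk}

\end{document}
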